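\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Inv}{\mathcal{C}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\heis}{\mathrm{heis}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\pinch}{\frac{K_{\min}}{K_{\max}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Pinching Theorem for Two-Step Nilmanifolds}
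\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tatsuno recently proved that $K_{\min}/K_{\max}\in[-3,-\frac32]$ for every 2-step nilmanifold, that the value $-\frac32$ forces a totally geodesic complex Heisenberg subgroup, and that the value is $-3$ near $\Heis_3(\R)\times\R^{n-3}$. We give short, self-contained proofs of these results and of the algebraic description of the groups on which $-\frac32$ occurs. The proofs rest on one curvature formula and the Cauchy--Schwarz inequality, and no curvature operator appears. They also give more: Tatsuno's sufficient condition for the value $-3$, a bound of order $n^{-4}$ on a curvature invariant $\Inv$, is relaxed to $\Inv\le\frac32$. This constant is optimal in every dimension $n\ge6$.
\end{abstract}

\maketitle

\subsubsection*{Keywords}
Two-Step Nilpotent Lie Groups; Sectional Curvature; Pinching; Rigidity

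\subsubsection*{Mathematics Subject Classification} 53C20, 53C30, 22E25

\section{Introduction}

The pinching constant of a Riemannian manifold is the ratio $\pinch$ of the extreme values of its sectional curvature. In positive curvature, it is the quantity that governs the sphere theorem \cite{BS}. It can be hard to compute even on a homogeneous space. For the odd-dimensional homogeneous spaces of positive curvature, P\"uttmann \cite{Pu} approached it through a method of Thorpe \cite{Th}, in which one adds a 4-form to the curvature operator and estimates the eigenvalues of the sum.

In negative curvature, homogeneous spaces are one-dimensional extensions of nilpotent Lie groups \cite{He}, and the study of the quarter-pinched ones led Eberlein and Heber \cite{EH} to curvature estimates for \textit{2-step nilmanifolds}. By this term we mean connected, non-abelian, 2-step nilpotent Lie groups with a left-invariant metric. These spaces satisfy $K_{\min}<0<K_{\max}$ by a theorem of Wolf \cite{Wo}, so their pinching constants are negative numbers.

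\begin{question}
How large and how small can the pinching constant of a 2-step nilmanifold be, and when do the extremes occur?
\end{question}

This was taken up by Tatsuno \cite{Ta}, whose main theorem is the following.

\begin{maintheorem}[{\cite[Theorem 1]{Ta}}]\label{thm_bounds}
Every 2-step nilmanifold satisfies $-3\le\pinch\le-\frac32$, and each of the two endpoints occurs.
\end{maintheorem}

Our purpose is to give a simpler proof of Theorem \ref{thm_bounds} together with the theorems of \cite{Ta} on its two endpoints. The upper endpoint is tied to the complex Heisenberg group $\Heis_3(\CC)$ and its Lie algebra $\heis_3(\CC)$.

\begin{maintheorem}[{\cite[Theorem 2]{Ta}}]\label{thm_rigidity}
In a simply connected 2-step nilmanifold $N$ with $\pinch=-\frac32$, each 2-plane $\pi\subseteq T_eN$ of maximal curvature is tangent to a totally geodesic subgroup which is isomorphic and isometric to $\Heis_3(\CC)$ with a Ricci soliton metric.
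\end{maintheorem}

\begin{maintheorem}[{\cite[Theorem 3]{Ta}}]\label{thm_char}
For a simply connected 2-step nilpotent Lie group $N$ with Lie algebra $\N$, these three conditions are equivalent.
\begin{enumerate}
\item Some left-invariant metric on $N$ has $\pinch=-\frac32$.
\item For some left-invariant metric, $N$ contains a Ricci soliton $\Heis_3(\CC)$ as a totally geodesic subgroup.
\item Some subalgebra $\N_1\cong\heis_3(\CC)$ of $\N$ has a vector space complement $\N_2$ with $[\N_1,\N_2]\subseteq\N_2$.
\end{enumerate}
\end{maintheorem}

The lower endpoint is studied in \cite{Ta} by means of the scale-invariant quantity
\[
\Inv=\frac{-3\,\scal+2K_{\min}}{-K_{\min}}.
\]
Here the simpler proof yields a stronger statement.

\begin{maintheorem}\label{thm_invariant}
Let $N$ be an $n$-dimensional 2-step nilmanifold with Lie algebra $\N$.
\begin{enumerate}
\item We have $\Inv\ge0$, with equality exactly when $\N\cong\heis_3(\R)\oplus\R^{n-3}$.
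\item If $\Inv\le\frac32$, then $\pinch=-3$.
\item If $\Inv>0$, then every number in $(0,\Inv]$ is the value of this invariant for some left-invariant metric on $N$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
This contains \cite[Theorem 4]{Ta}, where the hypothesis in (2) is
\[
\Inv<\epsilon_n:=\frac{1}{4n^2(n-1)^2+4(n^2-2)^2}.
\]
The constant $\frac32$ cannot be increased in any dimension $n\ge6$ (Example \ref{ex_sharp}). For $n\le5$ no hypothesis is needed, by \cite[Section 5.3]{Ta}.
\end{remark}

Let $\mathcal{L}_n$ be the set of nonzero 2-step nilpotent brackets on Euclidean $\R^n$, with its usual topology. The $\mathrm{GL}_n(\R)$-orbit of a bracket represents all left-invariant metrics on the corresponding group. The case $\epsilon=\epsilon_n$ of the next statement gives \cite[Corollaries 5, 6 and Theorem 7]{Ta}.

\begin{maincorollary}\label{cor_open}
For $0<\epsilon\le\frac32$, the set $U=\{\mu\in\mathcal{L}_n\mid\Inv(\mu)<\epsilon\}$ is open, and $\pinch=-3$ on $U$. It contains the orbit of $\heis_3(\R)\oplus\R^{n-3}$, and it meets every other orbit in uncountably many points that are distinct up to isometry and scaling. In particular, the value $-3$ occurs on every 2-step nilpotent Lie group.
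\end{maincorollary}

To our knowledge, the only earlier proofs are those of \cite{Ta}. As there, we begin by estimating the terms of a curvature formula from \cite{EH} one at a time. The six vectors in the proof of Theorem \ref{thm_rigidity}, and the splitting and the metric in the proof of Theorem \ref{thm_char}, are also Tatsuno's. The simplifications are as follows.
\begin{enumerate}
\item In Theorem \ref{thm_bounds}, each curvature estimate is completed in one line by Cauchy--Schwarz in $\R^2$. This replaces a two-variable maximization and a trigonometric computation. The extremal planes and examples are found without eigenvalues.
\item In Theorem \ref{thm_rigidity}, the delicate point is that one last bracket vanishes. In \cite{Ta} this takes three auxiliary lemmas and an argument by contradiction. We get it by applying Lemma \ref{lem_key} to one more triple of vectors.
\item In Theorem \ref{thm_char}, a direct bound on the bracket replaces the analysis of a family of modified curvature operators.
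\item Theorem \ref{thm_invariant}(2), whose weaker form is singled out in \cite{Ta} as the main difficulty, is proved there by putting a modified curvature operator in block form and bounding its entries. We work instead in a basis adapted to the given plane and complete a square. This is why the dimension drops out.
\end{enumerate}
No result of \cite{Ta} is used in our proofs.

\subsubsection*{Organization.} Section \ref{sec_prelim} derives the curvature formula and three short lemmas. Section \ref{sec_min} computes $K_{\min}$. Section \ref{sec_max} estimates $K_{\max}$ and proves the results above in the order stated. Section \ref{sec_example} shows that the constant $\frac32$ is optimal.

\section{Preliminaries}\label{sec_prelim}

\subsection{The j-Map}

Let $\N$ be the metric Lie algebra of a 2-step nilmanifold, $\Z$ its center, and $\V=\Z^\perp$. All brackets lie in $\Z$. Following Kaplan \cite{Ka} and Eberlein \cite{Eb}, attach to each $z\in\Z$ the skew-symmetric map $j(z):\V\to\V$ with $\ip{j(z)x}{y}=\ip{[x,y]}{z}$. Let $\|j\|>0$ be the maximum of $\ip{[x,y]}{z}$ over unit vectors $x,y\in\V$ and $z\in\Z$.

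Multiplying the metric by $r^2$ divides $\|j\|$ by $r$, and it does not affect $\pinch$, $\Inv$, or the Levi-Civita connection. We may therefore assume that $\|j\|=1$, in which case we call $\N$ \textit{normalized}. Then
\begin{equation}\label{eq_norm}
|[x,y]|\le|x||y|,\qquad |j(z)x|\le|z||x|\qquad(x,y\in\V,\ z\in\Z).
\end{equation}
Given orthonormal bases $(e_i)$ of $\V$ and $(z_l)$ of $\Z$, we also put
\begin{equation}\label{eq_S}
S=\sum_{i<k}|[e_i,e_k]|^2=\sum_l\sum_{i<k}\ip{j(z_l)e_i}{e_k}^2 .
\end{equation}

\subsection{Sectional Curvature}

The formulas below are known (see \cite{Eb} and \cite[(3.6)]{EH}), and we include their derivation. For $u=X+Z$ and $v=X'+Z'$, with $X,X'\in\V$ and $Z,Z'\in\Z$, the Koszul formula reads
\begin{equation}\label{eq_nabla}
2\nabla_uv=[X,X']-j(Z)X'-j(Z')X .
\end{equation}

\begin{proposition}\label{prop_formula}
If $u,v$ are orthonormal, then
\begin{equation}\label{eq_K}
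K(u,v)=\tfrac14|j(Z)X'+j(Z')X|^2-\ip{j(Z)X}{j(Z')X'}-\tfrac34|[X,X']|^2 .
\end{equation}
Moreover, $\scal=-\frac12S$. In particular, $S$ does not depend on the bases.
\end{proposition}

\begin{proof}
Each $\nabla_w$ is skew-symmetric on $\N$, so
\[
K(u,v)=\ip{\nabla_uv}{\nabla_vu}-\ip{\nabla_uu}{\nabla_vv}-\ip{\nabla_{[u,v]}v}{u}.
\]
By \eqref{eq_nabla}, these three inner products equal $\frac14|j(Z)X'+j(Z')X|^2-\frac14|[X,X']|^2$, then $\ip{j(Z)X}{j(Z')X'}$, and $\frac12|[X,X']|^2$. This gives \eqref{eq_K}. Summing over ordered pairs of basis vectors and using $\sum_{i,l}|j(z_l)e_i|^2=2S$, we get $\scal=2(-\frac34S+\frac12S)$.
\end{proof}

For an orthonormal pair $u,v$ as above, we write
\[
a=|X|,\qquad b=|Z|,\qquad c=|X'|,\qquad d=|Z'| .
\]
Since $(a,b)$ and $(c,d)$ are unit vectors of $\R^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq_abcd}
ac+bd\le1,\qquad ad+bc\le1,\qquad 2ab\le1,\qquad 2cd\le1 .
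\end{equation}

\subsection{Useful Lemmas}

The first lemma is a symmetric version of an observation in \cite[Section 2.5]{Ta}. Its three equations are the singular vector equations of a trilinear form, in the sense of Lim \cite{Li}.

\begin{lemma}\label{lem_key}
Let $\N$ be normalized. For unit vectors $x,y\in\V$ and $z\in\Z$, any one of the equations
\[
[x,y]=z,\qquad j(z)x=y,\qquad j(z)y=-x
\]
implies the other two. Such a triple exists, and it satisfies $x\perp y$, $K(x,y)=-\frac34$, and $K(x,z)=\frac14$.
\end{lemma}

\begin{proof}
We have $\ip{[x,y]}{z}=\ip{j(z)x}{y}=\ip{j(z)y}{-x}$. Each expression pairs a vector of length at most $1$ with a unit vector, so each of the three equations holds exactly when this number is $1$. The value $1$ is attained because $\|j\|=1$. Finally, $x\perp j(z)x$ by skew-symmetry, and the curvatures are read off from \eqref{eq_K}.
\end{proof}

\begin{lemma}[{\cite[p.~460]{EH}}]\label{lem_basis}
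Every 2-plane $\pi\subseteq\N$ has an orthonormal basis $X+Z$, $X'+Z'$ with $X\perp X'$ and $Z\perp Z'$.
\end{lemma}

\begin{proof}
Take an orthonormal basis that diagonalizes the quadratic form $X+Z\mapsto|X|^2$ on $\pi$. Then $\ip{Z}{Z'}=-\ip{X}{X'}=0$.
\end{proof}

\begin{example}\label{ex_heis}
For $\mathbb{F}=\R$ or $\CC$, the real Lie algebra $\heis_3(\mathbb{F})$ is $\mathbb{F}^3$ with the bracket $[\xi,\eta]=(0,0,\xi_1\eta_2-\xi_2\eta_1)$. We call its Euclidean inner product \textit{standard}. Here $\V=\mathbb{F}^2$, $\Z=\mathbb{F}$, and $j(z)(\xi_1,\xi_2)=(-z\bar\xi_2,z\bar\xi_1)$. Thus $|j(z)\xi|=|z||\xi|$, so the standard metric is normalized and of Heisenberg type. Metrics of Heisenberg type, and hence their multiples, are Ricci solitons \cite[Example 3.3]{La1}.
\end{example}

\begin{definition}
A \textit{complex Heisenberg frame} in $\N$ consists of orthonormal vectors $x,x',y,y'\in\V$ and $z,z'\in\Z$ such that
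\begin{equation}\label{eq_frame}
[x,y]=[x',y']=z,\qquad [x,y']=-[x',y]=z',\qquad [x,x']=[y,y']=0 .
\end{equation}
\end{definition}

If $E_1,E_2,E_3$ is the usual basis of $\CC^3$, then $E_1,iE_1,E_2,-iE_2,E_3,-iE_3$ is such a frame in $\heis_3(\CC)$. Hence every complex Heisenberg frame spans a subalgebra that is isometrically isomorphic to the standard $\heis_3(\CC)$.

A subalgebra $\N_1$ is \textit{totally geodesic} if $\nabla_uv\in\N_1$ for all $u,v\in\N_1$. Since $\N_1$ spans the tangent spaces of its connected subgroup, this says exactly that the subgroup is totally geodesic.

\begin{lemma}\label{lem_frame}
If $\N$ is normalized, then the span of a complex Heisenberg frame is totally geodesic and contains a plane of curvature $\frac12$.
\end{lemma}

\begin{proof}
Lemma \ref{lem_key}, applied to the four nonzero brackets in \eqref{eq_frame}, gives
\[
j(z):(x,x',y,y')\mapsto(y,y',-x,-x'),\qquad j(z'):(x,x',y,y')\mapsto(y',-y,x',-x).
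\]
So the span is closed under $\nabla$ by \eqref{eq_nabla}, and $K\bigl(\frac{x+z}{\sqrt2},\frac{x'+z'}{\sqrt2}\bigr)=\frac14|y'|^2+\frac14|y|^2=\frac12$ by \eqref{eq_K}.
\end{proof}

\section{Minimum of Sectional Curvature}\label{sec_min}

\begin{proposition}\label{prop_min}
If $\N$ is normalized, then $K_{\min}=-\frac34$.
\end{proposition}

\begin{proof}
By \eqref{eq_K}, \eqref{eq_norm} and \eqref{eq_abcd},
\[
K(u,v)\ge-abcd-\tfrac34a^2c^2\ge-\tfrac34(ac+bd)^2\ge-\tfrac34 .
\]
Lemma \ref{lem_key} provides a plane with equality.
\end{proof}

Undoing the normalization, we have $K_{\min}=-\frac34\|j\|^2$ for every metric. With $\scal=-\frac12S$, this gives
\begin{equation}\label{eq_C}
\Inv=2\Bigl(\frac{S}{\|j\|^2}-1\Bigr).
\end{equation}

\section{Maximum of Sectional Curvature}\label{sec_max}

\subsection{Proof of Theorem \ref{thm_bounds} and Theorem \ref{thm_rigidity}}

\begin{proof}[Proof of Theorem \ref{thm_bounds}]
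Normalize $\N$. By \eqref{eq_K}, \eqref{eq_norm} and \eqref{eq_abcd},
\begin{equation}\label{eq_upper}
K(u,v)\le\tfrac14(ad+bc)^2+abcd\le\tfrac14+(ab)(cd)\le\tfrac12 .
\end{equation}
Together with Lemma \ref{lem_key}, this shows $\frac14\le K_{\max}\le\frac12$. As $K_{\min}=-\frac34$, the bounds follow.

In the standard $\heis_3(\R)$, every plane meets the hyperplane $\V$ in at least a line, so it has an orthonormal basis with $b=0$. Then \eqref{eq_upper} gives $K_{\max}=\frac14$, and the pinching constant is $-3$. In the standard $\heis_3(\CC)$, Lemma \ref{lem_frame} gives $K_{\max}=\frac12$, and the pinching constant is $-\frac32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rigidity}]
Normalize $\N$, so that $K(\pi)=\frac12$, and take a basis of $\pi$ from Lemma \ref{lem_basis}. Equality in \eqref{eq_upper} forces $a=b=c=d=\frac1{\sqrt2}$. The basis is therefore $\frac{x+z}{\sqrt2},\frac{x'+z'}{\sqrt2}$ with $x,x'\in\V$ and $z,z'\in\Z$ orthonormal, and \eqref{eq_K} becomes
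\[
\tfrac12=\tfrac1{16}|j(z)x'+j(z')x|^2-\tfrac14\ip{j(z)x}{j(z')x'}-\tfrac3{16}|[x,x']|^2 .
\]
The four vectors in the first two terms have length at most $1$, so each of these terms is at most $\frac14$. Hence both equal $\frac14$ and $[x,x']=0$. It follows that
\[
y:=j(z)x=-j(z')x'\qquad\text{and}\qquad y':=j(z)x'=j(z')x
\]
are unit vectors. Lemma \ref{lem_key} turns these four equations into the four nonzero brackets of \eqref{eq_frame}. By skew-symmetry, $y$ and $y'$ are orthogonal to $x$ and $x'$. Also $\ip{y'}{y}=\ip{[x,y]}{z'}=\ip{z}{z'}=0$, so the six vectors are orthonormal.

It remains to find $[y,y']$. Lemma \ref{lem_key} gives $j(z)y'=-x'$, so $j(z)$ sends the unit vector $\frac{x+y'}{\sqrt2}$ to the unit vector $\frac{y-x'}{\sqrt2}$. By the same lemma,
\[
2z=[x+y',\,y-x']=2z-[y,y'] .
\]
Thus $[y,y']=0$, and we have a complex Heisenberg frame. Its span $\N_1$ contains $\pi$ and is totally geodesic by Lemma \ref{lem_frame}. Since $N$ is simply connected and nilpotent, $\exp\N_1$ is a closed, simply connected subgroup. It is therefore $\Heis_3(\CC)$ with the standard metric, or with a multiple of it before normalization. This is a Ricci soliton by Example \ref{ex_heis}.
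\end{proof}

\subsection{Proof of Theorem \ref{thm_char}}

Theorem \ref{thm_rigidity} shows that (1) implies (2). In the other two implications, $\N_1$ is a subalgebra isomorphic to $\heis_3(\CC)$. Its center is $\Z_1:=[\N_1,\N_1]$, which lies in $\Z$.

\begin{proof}[Proof that (2) implies (3)]
Let $\N_1$ be the Lie algebra of the given subgroup, and put $\N_2=\N_1^\perp$. For $z\in\Z_1$ and $u\in\N_1$, total geodesy and \eqref{eq_nabla} give
\[
\nabla_zu\in\N_1\cap\V,\qquad \ip{[u,w]}{z}=-2\ip{\nabla_zu}{w}\quad\text{for all }w\in\N .
\]
So $[\N_1,w]\perp\Z_1$ whenever $w\perp\N_1\cap\V$. If such a $w$ lies in $\N_1$, then $[\N_1,w]=0$, that is, $w\in\Z_1$. Hence $\N_1=(\N_1\cap\V)\oplus\Z_1$. Taking $w\in\N_2$ instead, we get $[\N_1,\N_2]\perp\Z_1$. All brackets are orthogonal to $\V$, so $[\N_1,\N_2]\perp\N_1$.
\end{proof}

\begin{proof}[Proof that (3) implies (1)]
Suppose $u_1+u_2\in\Z$ with $u_i\in\N_i$. Then $[u_1,\N_1]=[u_2,\N_1]\subseteq\N_1\cap\N_2=0$, so $u_1\in\Z_1$. Thus $\Z=\Z_1\oplus\Z_2$, where $\Z_2=\Z\cap\N_2$.

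Give $\N_1$ the standard inner product and $\N_2$ any inner product, and make them orthogonal. Let $\V_i$ be the orthogonal complement of $\Z_i$ in $\N_i$. Then $\V=\V_1\oplus\V_2$ and $[\V_1,\V_2]\subseteq\Z_2$. After multiplying the inner product on $\V_2$ alone by a large constant, we have $|[v,w]|\le\frac13|v||w|$ for all $v\in\V$ and $w\in\V_2$.

We claim that this metric is normalized. Take unit vectors $v=v_1+v_2$ and $w=w_1+w_2$ with $v_i,w_i\in\V_i$. Put $m_{ik}=|v_i||w_k|$, so that $\sum m_{ik}^2=1$ and $m_{11}m_{22}=m_{12}m_{21}$. The vector $[v_1,w_1]\in\Z_1$ has length at most $m_{11}$ and is orthogonal to $[v_1,w_2]$ and $[v_2,w_1]$. Therefore
\begin{align*}
|[v,w]|^2&\le m_{11}^2+\tfrac23m_{11}m_{22}+\tfrac19(m_{12}+m_{21}+m_{22})^2\\
&\le m_{11}^2+\tfrac13(m_{12}^2+m_{21}^2)+\tfrac13(m_{12}^2+m_{21}^2+m_{22}^2)\le1 .
\end{align*}
The value $1$ is attained in $\V_1$, which proves the claim. The complex Heisenberg frame of $\N_1$ is also one in $\N$, because $\V_1\subseteq\V$ and $\Z_1\subseteq\Z$. So $K_{\max}=\frac12$ by Lemma \ref{lem_frame} and \eqref{eq_upper}, while $K_{\min}=-\frac34$.
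\end{proof}

\subsection{Proof of Theorem \ref{thm_invariant} and Corollary \ref{cor_open}}

Normalize the given metric, so that $\Inv=2(S-1)$ by \eqref{eq_C}.

\begin{proof}[Proof of Theorem \ref{thm_invariant}(1)]
By Lemma \ref{lem_key}, $\V$ has an orthonormal basis $e_1,\dots,e_m$ with $|[e_1,e_2]|=1$. So $S\ge1$. If $S=1$, then all other terms in \eqref{eq_S} vanish, and $\N\cong\heis_3(\R)\oplus\R^{n-3}$. Conversely, this Lie algebra has $m=2$, and hence $S=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_invariant}(2)]
The hypothesis says that $S\le\frac74$. By Lemma \ref{lem_key} and Proposition \ref{prop_min}, it suffices to prove $K(\pi)\le\frac14$ for every plane $\pi$. Take a basis of $\pi$ from Lemma \ref{lem_basis}. If $abcd=0$, we are done by \eqref{eq_upper}. Otherwise, the basis is $ax+bz$, $cx'+dz'$ with $x,x'\in\V$ and $z,z'\in\Z$ orthonormal. Put
\[
\beta=|j(z)x'|,\qquad\gamma=|j(z')x|,\qquad p=bc,\qquad q=ad .
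\]
Interchanging the two basis vectors if necessary, we have $\gamma\le\beta\le1$.

Let $P$ be the orthogonal projection of $\V$ onto $\{x,x'\}^\perp$. Compute $S$ by \eqref{eq_S} in bases that begin with $e_1=x$, $e_2=x'$ and $z_1=z$, $z_2=z'$. The terms with $l=1$ and $i\le2$ add up to $\beta^2+|Pj(z)x|^2$. Those with $l=2$ and $i\le2$ add up to $\gamma^2+|Pj(z')x'|^2$. Since $j(z)x\perp x$ and $j(z')x'\perp x'$, we obtain
\[
2|\ip{j(z)x}{j(z')x'}|=2|\ip{Pj(z)x}{Pj(z')x'}|\le|Pj(z)x|^2+|Pj(z')x'|^2\le\tfrac74-\beta^2-\gamma^2 .
\]
Hence \eqref{eq_K} gives $4K(\pi)\le(p\beta+q\gamma)^2+2pq(\frac74-\beta^2-\gamma^2)$. As $1\ge(p+q)^2$ by \eqref{eq_abcd},
\[
1-4K(\pi)\ge p^2(1-\beta^2)+q^2(1-\gamma^2)+2pq\bigl(\beta^2+\gamma^2-\beta\gamma-\tfrac34\bigr).
\]
Because $\gamma\le\beta\le1$, the first two terms on the right add up to at least $2pq(1-\beta^2)$. Therefore
\[
1-4K(\pi)\ge2pq\bigl(\gamma^2-\beta\gamma+\tfrac14\bigr)\ge2pq\bigl(\gamma-\tfrac12\bigr)^2\ge0 .\qedhere
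\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_invariant}(3)]
We use the familiar degeneration to $\heis_3(\R)\oplus\R^{n-3}$ (compare \cite{Mi,La2}). Take $e_1,\dots,e_m$ as in the proof of (1). For $0<t\le1$, change the inner product on $\V$ alone so that $e_1,e_2,te_3,\dots,te_m$ is orthonormal. The new metric has $S_t\le1+t^2(S-1)$ and $\|j_t\|\ge1$. By (1) and \eqref{eq_C}, its invariant satisfies $0<\Inv_t\le t^2\Inv$. Since $\Inv_t$ is continuous in $t$ and $\Inv_1=\Inv$, it takes every value in $(0,\Inv]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_open}]
For $\mu\in\mathcal{L}_n$, the number $2S$ is the squared Euclidean norm of the bilinear map $\mu$, and
\begin{equation}\label{eq_opnorm}
\|j\|=\max\{|\mu(u,v)|\mid u,v\in\R^n,\ |u|=|v|=1\}
\end{equation}
is another norm of $\mu$. So $\Inv$ is continuous on $\mathcal{L}_n$ by \eqref{eq_C}, and $U$ is open. The other assertions follow from Theorem \ref{thm_invariant}, because metrics with different values of $\Inv$ are distinct up to isometry and scaling.
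\end{proof}

\section{An Example}\label{sec_example}

The segment of brackets from $\heis_3(\R)\oplus\R^3$ to $\heis_3(\CC)$ shows that Theorem \ref{thm_invariant}(2) is sharp.

\begin{example}\label{ex_sharp}
Let $x,x',y,y',z,z'$ be an orthonormal basis of $\R^6$. For $0\le t\le1$, let $\mu_t$ be the bracket with
\[
[x',y']=z,\qquad[x,y]=tz,\qquad[x,y']=-[x',y]=tz',
\]
and with all other pairs of basis vectors commuting. For $t>0$, its center is spanned by $z$ and $z'$. By Example \ref{ex_heis}, the norm \eqref{eq_opnorm} equals $1$ for $\mu_0$ and $\mu_1$. It is therefore at most $1$ for $\mu_t=(1-t)\mu_0+t\mu_1$, and it equals $1$ because $[x',y']=z$. So $K_{\min}=-\frac34$, $S=1+3t^2$, and $\Inv=6t^2$.

For $0<s<1$, let $\pi_s$ be the plane spanned by $\sqrt{s}\,x+\sqrt{1-s}\,z$ and $\sqrt{1-s}\,x'+\sqrt{s}\,z'$. We have $j(z)x'=y'$, $j(z')x=ty'$, and $j(z)x=-j(z')x'=ty$. By \eqref{eq_K},
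\[
4K(\pi_s)=(1-s+st)^2+4s(1-s)t^2=1+2(2t-1)(t+1)s+O(s^2).
\]
If $t>\frac12$, this exceeds $1$ for small $s>0$, so $\pinch>-3$. Together with Theorem \ref{thm_invariant}(2), this shows that $\mu_t$ has pinching constant $-3$ if and only if $t\le\frac12$, that is, if and only if $\Inv\le\frac32$.

Adding an orthogonal abelian summand $\R^{n-6}$ changes none of $\|j\|$, $S$, and $K(\pi_s)$. Hence the constant $\frac32$ is optimal for every $n\ge6$.
\end{example}

\end{document}
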